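\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,lined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof that maxmin and minmax envy-free rent division on a soft budget is polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Velez (2020) proved that maxmin and minmax envy-free rent divisions can be computed in polynomial time when each roommate's marginal disutility of rent jumps at a soft budget, by an amount taken from a fixed finite set. We give a short, self-contained proof. One algorithm covers all four of his objectives. It moves each rent at a speed equal to the largest weight of a matching-like set of binding constraints. These speeds keep the allocation envy-free and optimal. They also measure progress, for they take polynomially many values and never decrease between breakpoints. The proof needs neither linear programming nor the structure theory of the envy-free set, and the algorithm is strongly polynomial.
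\end{abstract}

\section{Introduction}

\subsection{Overview of the problem}

Roommates who share a house must decide who takes which room and how the rent is split. A division is envy-free if nobody would rather have another room at that room's rent. With quasi-linear preferences such a division can be found in polynomial time \cite{Aragones}. There are usually many. Gal, Mash, Procaccia, and Zick \cite{GMPZ} made the case for one that maximizes the least utility, and computed it by linear programming.

Quasi-linear preferences ignore budgets. Procaccia, Velez, and Yu \cite{PVY} add hard budgets to the model. Arunachaleswaran, Barman, and Rathi \cite{ABR} allow piecewise linear utilities, which can express a soft budget: a level of rent above which each further dollar hurts more. They find some envy-free allocation in polynomial time when the number of distinct slopes is fixed. Velez \cite{Velez20} showed that, under the same restriction, one can find the best envy-free allocation for each of four objectives: maxmin or minmax, of utilities or of rents.

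His is the only proof of this theorem that we know. Its algorithm repeats three operations: a linear program that lowers the rents but may lose optimality, a test of optimality, and a second linear program that repairs the loss. The analysis uses a perturbation lemma, a strengthening of it for maxmin allocations, and a converse. Two of the four objectives need mirror images of these lemmas. The analysis also imports rent monotonicity \cite{Velez17}, a decomposition lemma \cite{ADG}, and a characterization of maxmin allocations \cite{Velez18}. Our purpose is to prove the theorem without this machinery.

\subsection{Our contribution}

We prove the full theorem (Theorem~\ref{thm:main}) from three short lemmas and a textbook minimum-cost flow routine. Four observations make this possible.
\begin{itemize}
\item If rents and agents' disutilities are both treated as variables, the four objectives are one problem, up to a change of sign.
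\item Optimality has a certificate: for each variable, a set of binding constraints with prescribed degrees, which we call a \emph{plan}. A counting argument verifies it (Lemma~\ref{lem:certificate}).
\item Weigh a plan by the product of its slopes, and lower each variable at a speed equal to the weight of its heaviest plan. An exchange along one path shows that the certificate survives (Lemma~\ref{lem:exchange}). So there is no loss of optimality to test for or repair.
\item The heaviest plans remain binding, so the speeds cannot fall while the slopes stay the same. The speeds are therefore their own potential function.
\end{itemize}
The third lemma provides a trivial starting point.

\subsection{Significance and relation to earlier work}

The theorem is due to Velez \cite{Velez20}, as is the strategy of following the optimal allocation while the total rent changes. From \cite{ABR} we take the ideas of altering utilities at extreme rents to get started and of bounding the running time by the number of products of slopes. The use of a maximum-weight matching of slopes to find a direction for prices goes back to Alkan \cite{Alkan89}; see also \cite{ADG}. The symmetric treatment of the two sides, and the counting in Lemma~\ref{lem:certificate}, follow Demange and Gale \cite{DG}.

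Our certificate is a form of the reachability condition in \cite{Velez18}. For maxmin utility it is essentially the condition for rent division with a secretive roommate \cite{FHM,ABRsecret}. The formula for the speeds is a multiplicative relative of Leonard's formula for extreme prices \cite{Leonard} and of the tropical Cramer rule \cite{AGG}. Counting steps by monotone labels is familiar from parametric shortest paths \cite{KO}. What we add is the choice of one object that serves as certificate, direction, and potential at once, and the short proof that results.

Ascending algorithms for competitive equilibria with piecewise linear utilities appear in \cite{Alkan92,DHW,BEF}, with polynomial bounds reported for arbitrary slopes. They do not address a maxmin or minmax objective under a prescribed total rent, and we use none of their results. For quasi-linear utilities with hard constraints, Gangam, Taherijam, and Vazirani \cite{GTV} give combinatorial maxmin algorithms.

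\section{Model}

There is a set $N$ of $n$ agents, a set $A$ of $n$ rooms, and a total rent $m\in\R$. The utility of agent $i$ from paying $t\in\R$ for room $a$ is
\[u_i(t,a)=v^i_a-t-\rho_i\max\{0,t-b_i\},\]
where $v^i_a\in\R$ is her value for the room and $b_i\geq0$ is her soft budget. The coefficient $\rho_i$ is drawn from a fixed set of $k$ nonnegative numbers that includes $0$. We write $\Bcal$ for this domain of utility functions.

An \emph{allocation} for the economy $e=(N,A,u,m)$ consists of rents $r\in\R^A$ with sum $m$ and a bijection $\sigma:N\to A$. Rents may be negative. The allocation is \emph{envy-free} if $u_i(r_{\sigma(i)},\sigma(i))\geq u_i(r_a,a)$ for all $i\in N$ and $a\in A$. We write $F(e)$ for the set of envy-free allocations.

Throughout, \emph{increasing} means strictly increasing, and \emph{piecewise linear} means continuous with finitely many affine pieces. An increasing piecewise linear function on $\R$ is thus a bijection. By an \emph{operation} we mean an arithmetic operation or a comparison.

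\section{Results}

\subsection{The main result}

\begin{theorem}[Velez \cite{Velez20}]\label{thm:main}
Let $e=(N,A,u,m)$ with $u\in\Bcal^N$. Let $S\subseteq N$ and $C\subseteq A$ be non-empty, and let $(f_i)_{i\in S}$ and $(g_a)_{a\in C}$ be increasing affine functions. An element of each of the following sets can be computed in polynomial time:
\begin{enumerate}
\item $\underset{(r,\sigma)\in F(e)}{\arg\max}\ \min_{i\in S}f_i(u_i(r_{\sigma(i)},\sigma(i)))$;
\item $\underset{(r,\sigma)\in F(e)}{\arg\min}\ \max_{i\in S}f_i(u_i(r_{\sigma(i)},\sigma(i)))$;
\item $\underset{(r,\sigma)\in F(e)}{\arg\max}\ \min_{a\in C}g_a(r_a)$;
\item $\underset{(r,\sigma)\in F(e)}{\arg\min}\ \max_{a\in C}g_a(r_a)$.
\end{enumerate}
\end{theorem}

Our algorithm takes $O(n^{k+11})$ operations. This has the same form as the bound $O(n^{k+c})$ in \cite{Velez20}, and we have not tried to lower the constant. For rational data, every number computed has polynomial size.

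We first state a single problem and its certificate of optimality (Sec.~\ref{sec:network}). We then define the speeds (Sec.~\ref{sec:speeds}) and solve the problem (Sec.~\ref{sec:descent}). Sec.~\ref{sec:proof} shows that it contains the four cases of the theorem.

\subsection{The network of rents and costs}\label{sec:network}

\begin{definition}\label{def:problem}
A \emph{two-sided problem} consists of
\begin{itemize}
\item disjoint sets $I$ and $J$ of size $n$, one of which is called $A$;
\item an increasing piecewise linear function $c_{ij}$ for each $i\in I$ and $j\in J$;
\item a non-empty set $T\subseteq I\cup J$ and an increasing affine function $h_p$ for each $p\in T$;
\item numbers $m$ and $L\geq m/n$ such that $c_{ij}(L)=L$ for all $i$ and $j$.
\end{itemize}
A vector $x\in\R^{I\cup J}$ is \emph{stable} if $x_j\leq c_{ij}(x_i)$ for all $i$ and $j$, with equality along some perfect matching of $I$ and $J$. Its \emph{total} is $\sum_{a\in A}x_a$. A \emph{solution} is a vector that minimizes
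\[H(x):=\max_{p\in T}h_p(x_p)\]
among the stable vectors with total $m$.
\end{definition}

The reader may think of $I$ as the rooms and $J$ as the agents. Then $x_i$ is a rent, $c_{ij}(x_i)$ is agent $j$'s disutility from room $i$, and $x_j$ is her disutility from her own room. Stability is no-envy.

We turn the objective into constraints of the same kind. Form a directed graph on $V:=\{0\}\cup I\cup J$, where $0$ is a new vertex, the \emph{root}. It has an arc $(i,j)$ for each $i\in I$ and $j\in J$. It also has a \emph{root arc} $(0,p)$ for each $p\in T$, with function $c_{0p}:=h_p^{-1}$. For $x\in\R^V$, the \emph{slack} of arc $(p,q)$ is
\[s_{pq}(x):=c_{pq}(x_p)-x_q.\]
We call $x$ \emph{feasible} if no slack is negative, and an arc \emph{tight} if its slack is zero. The root arcs have nonnegative slack exactly when $H(x)\leq x_0$.

For a multiset $P$ of arcs, its \emph{balance} $\beta(P)\in\mathbb Z^V$ gives, at each vertex, the number of arcs leaving minus the number entering. Note that if no arc of $P$ leaves a set $D\subseteq V$, then the sum of $\beta(P)$ over $D$ is at most $0$. We write $\one$ for indicator vectors.

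\begin{definition}
For $w\in V$, a \emph{$w$-plan} is a multiset $P$ of arcs with
\[\beta(P)=\one_I-\one_J+\one_0-\one_w.\]
A plan is \emph{tight} if all its arcs are. A vector $x\in\R^V$ is \emph{anchored} if it is feasible and has a tight $w$-plan for every $w\in V$.
\end{definition}

In words, each vertex of $I$ sends one unit, each vertex of $J$ receives one, and one extra unit goes from the root to $w$. The $0$-plans are the perfect matchings of $I$ and $J$, so an anchored vector is stable. Any other plan has exactly one root arc. Every plan has at most $n+1$ non-root arcs, because at most $n+1$ arcs enter $J$.

For example, for maxmin utility the root acts as an extra room that gives every agent disutility $x_0$. For a room $w$, a tight $w$-plan assigns each agent one of her favorites among the $n+1$ rooms and leaves $w$ empty.

\begin{lemma}[Certificate lemma]\label{lem:certificate}
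Let $x$ be anchored, and let $z$ be stable with $H(z)<x_0$. Then $z_p<x_p$ for all $p\in I\cup J$. In particular, an anchored vector with total $m$ is a solution.
\end{lemma}

\begin{proof}
Put $z_0:=H(z)$, which makes $z$ feasible. Let $D:=\{p\in V:z_p<x_p\}$, so that $0\in D$.

No arc that is tight at $x$ leaves $D$. Indeed, if $(p,q)$ is tight at $x$ and $p\in D$, then $z_q\leq c_{pq}(z_p)<c_{pq}(x_p)=x_q$.

Next, take a perfect matching that is tight at $z$. If $(i,j)$ is in it and $j\in D$, then $c_{ij}(z_i)=z_j<x_j\leq c_{ij}(x_i)$, so $i\in D$. Hence $|D\cap J|\leq|D\cap I|$.

Suppose that some $w$ is not in $D$, and take a $w$-plan that is tight at $x$. Its balance sums over $D$ to $|D\cap I|-|D\cap J|+1>0$. So one of its arcs leaves $D$, a contradiction.

Thus every stable $z$ with $H(z)<x_0$ has a smaller total than $x$. Since $H(x)\leq x_0$, the last claim follows.
\end{proof}

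\subsection{Speeds}\label{sec:speeds}

\begin{definition}
Let $x$ be anchored. The \emph{slope} $\lambda_{pq}>0$ of an arc is the left derivative of $c_{pq}$ at $x_p$. The \emph{weight} of a plan is the product of the slopes of its arcs, with multiplicity. The \emph{speed} $d_w>0$ of a vertex $w$ is the largest weight of a tight $w$-plan. A tight $w$-plan of weight $d_w$ is \emph{heaviest}.
\end{definition}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $x$ be anchored. Every tight arc $(p,q)$ satisfies $d_q\geq\lambda_{pq}d_p$. Equality holds if the arc belongs to a heaviest $w$-plan for some $w$.
\end{lemma}

\begin{proof}
Adding $(p,q)$ to a $p$-plan gives a $q$-plan. This proves the inequality.

Now let $(p,q)$ belong to a heaviest $w$-plan. Let $P$ be that plan with one copy of $(p,q)$ removed, and let $Q$ be a heaviest $q$-plan. The arcs of $Q$ and the reversed arcs of $P$ form a directed multigraph with balance
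\[\beta(Q)-\beta(P)=\one_w+\one_p-2\cdot\one_q.\]
This vector is positive at $p$ and negative only at $q$. Its sum over the vertices reachable from $p$ is at most $0$, since no arc leaves that set. So the multigraph has a simple path from $p$ to $q$.

Exchange along this path: move the arcs it takes from $Q$ into $P$, and the arcs it takes from $P$ into $Q$. This adds $\one_p-\one_q$ to $\beta(P)$ and subtracts it from $\beta(Q)$. So $P$ becomes a tight $w$-plan and $Q$ becomes a tight $p$-plan. The product of their weights is unchanged, and equals $d_wd_q/\lambda_{pq}$. It is at most $d_wd_p$, so $d_q\leq\lambda_{pq}d_p$.
\end{proof}

\subsection{Descent within the envy-free set}\label{sec:descent}

Algorithm~\ref{alg:descent} lowers each coordinate at its speed. It recomputes the speeds whenever a breakpoint is reached or a new arc becomes tight. We call one pass through its loop a \emph{round}.

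\begin{algorithm}[ht]
\KwIn{a two-sided problem}
\KwOut{a solution and a tight perfect matching}
Set $x_p\gets L$ for each $p\in I\cup J$, and then $x_0\gets H(x)$\;
\While{$\sum_{a\in A}x_a>m$}{
Compute the slopes $\lambda$ and the speeds $d$ at $x$\;
Let $t$ be the least of the following numbers:\newline
(a) $\left(\sum_{a\in A}x_a-m\right)/\sum_{a\in A}d_a$;\newline
(b) $(x_p-\xi)/d_p$, for each arc $(p,q)$ and each breakpoint $\xi<x_p$ of $c_{pq}$;\newline
(c) $s_{pq}(x)/(\lambda_{pq}d_p-d_q)$, for each arc $(p,q)$ with $\lambda_{pq}d_p>d_q$\;
Set $x\gets x-td$\;
}
Return $x$ and a tight $0$-plan\;
\caption{Solves a two-sided problem.}\label{alg:descent}
\end{algorithm}

\begin{theorem}\label{thm:descent}
Suppose that the functions $c_{ij}$, $i\in I$, $j\in J$, have $\ell$ breakpoints in all and use $\kappa$ distinct slopes. Then Algorithm~\ref{alg:descent} returns a solution after $O\big((\ell+1)\,n^2(n+2)^\kappa\big)$ rounds. Each round takes $O(n^5+\ell)$ operations.
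\end{theorem}

\begin{proof}
\textbf{\textit{Step 1}}: The initial vector is anchored. It is feasible, all arcs from $I$ to $J$ are tight, and so is some root arc $(0,p)$. Any perfect matching is a tight $0$-plan. For $w\neq0$, we complete $(0,p)$ to a $w$-plan with arcs from $I$ to $J$ of balance $\one_I-\one_J+\one_p-\one_w$. Such arcs exist because this integer vector is nonnegative on $I$, is nonpositive on $J$, and sums to zero.

\medskip
\textbf{\textit{Step 2}}: Each round keeps $x$ anchored. By Lemma~\ref{lem:exchange}, the arcs in (c) are not tight, so $t>0$. By (b), each $c_{pq}$ is affine between $x_p-td_p$ and $x_p$. Hence
\begin{equation}\label{eq:slack}
s_{pq}(x-td)=s_{pq}(x)+t\,(d_q-\lambda_{pq}d_p).
\end{equation}
By (c), this is nonnegative, so the new vector is feasible. By \eqref{eq:slack} and Lemma~\ref{lem:exchange}, all heaviest plans remain tight. So the new vector is anchored.

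The total starts at $nL\geq m$ and, by (a), never falls below $m$. By Lemma~\ref{lem:certificate}, the algorithm returns a solution if it stops.

\medskip
\textbf{\textit{Step 3}}: The number of rounds. Call a round \emph{ordinary} if $t$ is smaller than all the numbers in (a) and (b). At most $\ell+1$ rounds are not ordinary. Indeed, (a) ends the algorithm, and each breakpoint is reached at most once because all coordinates decrease.

An ordinary round changes no slope. The heaviest plans remain tight, so the new speeds satisfy $d'_w\geq d_w$ for all $w$. Moreover, an arc $(p,q)$ that attains $t$ in (c) is now tight. Lemma~\ref{lem:exchange}, applied at the new vector, gives
\[d'_q\geq\lambda_{pq}d'_p\geq\lambda_{pq}d_p>d_q.\]
So no speed falls and at least one rises.

The weight of a $w$-plan is determined by its root arc, if it has one, and by how many of its at most $n+1$ other arcs have each of the $\kappa$ slopes. So each of the $2n+1$ speeds has at most $2n(n+2)^\kappa$ possible values. Thus at most $2n(2n+1)(n+2)^\kappa$ ordinary rounds occur in a row, which gives the bound.

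\medskip
\textbf{\textit{Step 4}}: The cost of a round. A heaviest $w$-plan is a minimum-cost integer flow on the tight arcs, with costs $-\log\lambda_{pq}$ and total supply at most $n+1$. The graph is acyclic. We use the following textbook fact \cite[Sec.~9.4]{KV}. In a network without negative cycles, with integer supplies of total $U$, the successive shortest path algorithm finds a minimum-cost integer flow, if a flow exists, with at most $U$ runs of the Bellman--Ford algorithm. Each run takes $O(n^3)$ operations here.

These algorithms only add, subtract, and compare costs. We can therefore multiply, divide, and compare the slopes instead, and no logarithm is ever computed. All $2n+1$ speeds are found in $O(n^5)$ operations, and $t$ in $O(n^2+\ell)$.
\end{proof}

The Appendix checks that the numbers computed have polynomial size.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

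Let $c_{ai}(t):=-u_i(t,a)$ be the cost to agent $i$ of paying $t$ for room $a$. It is increasing and piecewise linear. We first arrange for a number $L$ as in Definition~\ref{def:problem}.

\begin{lemma}[Tail lemma]\label{lem:tails}
With $O(n^3)$ operations one can modify the functions $c_{ai}$ and find $L\geq|m|/n$ such that $c_{ai}(L)=L$ and $c_{ai}(-L)=-L$ for all $a$ and $i$. The modification changes neither $F(e)$ nor the utilities at its allocations. It adds at most four breakpoints to each function, and no slopes other than $1/2$, $1$, and $2$.
\end{lemma}

\begin{proof}
Let $\mu:=m/n$ and $M:=1+\max_{i,a,a'}\left|c_{ai}^{-1}(c_{a'i}(\mu))-\mu\right|$. Then
\[c_{ai}(\mu-M)<c_{a'i}(\mu)<c_{ai}(\mu+M)\qquad\text{for all }i,a,a'.\]
In any allocation, the cheapest room costs at most $\mu$ and the dearest at least $\mu$. If some rent exceeds $\mu+M$, the agent who pays it prefers the cheapest room. If some rent is below $\mu-M$, the agent in the dearest room prefers that room. So all envy-free rents lie in $[\mu-M,\mu+M]$.

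This argument applies equally to any increasing functions that agree with the $c_{ai}$ on this interval. So we may alter the functions outside it, as long as they remain increasing. From each end of the interval, continue the graph outward with slope $1/2$ or $2$, whichever leads to the diagonal, and follow the diagonal once it is reached. Let $L$ be the largest absolute value of $\mu$ and of the meeting points.
\end{proof}

Apply Lemma~\ref{lem:tails}. To an allocation $(r,\sigma)$ attach the vector $x\in\R^{A\cup N}$ with $x_a:=r_a$ and $x_i:=-u_i(r_{\sigma(i)},\sigma(i))$. The allocation is envy-free exactly when
\begin{equation}\label{eq:noenvy}
x_i\leq c_{ai}(x_a)\qquad\text{for all }a\in A,\ i\in N,
\end{equation}
and equality holds along $\sigma$. Thus, with $I:=A$ and $J:=N$, envy-free allocations correspond to stable vectors with total $m$, each paired with a tight perfect matching. Case~1 is the two-sided problem with $T:=S$ and $h_i(t):=-f_i(-t)$. Case~4 is the one with $T:=C$ and $h_a:=g_a$.

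For the other two cases, put $y:=-x$, so that $y_i$ is agent $i$'s utility and $y_a=-r_a$. Then \eqref{eq:noenvy} reads
\[y_a\leq c_{ia}(y_i),\qquad\text{where }c_{ia}(t):=-c_{ai}^{-1}(-t),\]
with equality for the same pairs. The function $c_{ia}$ is increasing and piecewise linear, and $c_{ia}(L)=L$. It has as many breakpoints as $c_{ai}$, and the reciprocal slopes. Take $I:=N$, $J:=A$, and total $-m$. Case~2 is the two-sided problem with $T:=S$ and $h_i:=f_i$. Case~3 is the one with $T:=C$ and $h_a(t):=-g_a(-t)$.

In every case $\ell\leq5n^2$ and $\kappa\leq k+2$. By Theorem~\ref{thm:descent}, Algorithm~\ref{alg:descent} finds the required allocation with $O(n^{k+11})$ operations.\qed

\section{Discussion}

\textbf{Other preferences}. The form of $\Bcal$ was used only to count breakpoints and slopes. The same proof applies to any decreasing piecewise linear utilities with polynomially many pieces and a fixed number of distinct slopes, an extension also noted in \cite{Velez20}. Without a bound on the number of slopes, Algorithm~\ref{alg:descent} is still correct and finite, but our count of its rounds is no longer polynomial.

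\medskip
\noindent\textbf{Structure of the solutions}. Two known properties \cite{ADG,Velez17} that the original proof takes as inputs follow from ours. The first claim of Lemma~\ref{lem:certificate} and its proof remain valid with weak inequalities between $z$ and $x$. So every solution lies weakly below the output and has the same total. Hence the optimal rents are unique.

Next, let $x$ and $x'$ be the outputs for the same objective, where $x$ has the larger total. Both are anchored for the unmodified functions too, since their rents lie where Lemma~\ref{lem:tails} changed nothing. If $x'_0\geq x_0$, the weak form of the lemma gives $x\leq x'$, contrary to the totals. So $x'_0<x_0$, and the lemma gives $x'<x$ in every coordinate. This is rent monotonicity.

\section{Appendix}

We show that, for rational data, all numbers computed have size polynomial in that of the input. This is clear for the data produced in Sec.~\ref{sec:proof} and for the initial vector. The speeds and the Bellman--Ford labels are products of polynomially many slopes and their reciprocals. It remains to bound the vector obtained at the end of a round.

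Consider the arcs of the heaviest plans in that round. Ignoring directions, they connect $V$. Indeed, the balance of each such plan sums to zero over every component, while the balances of a $w$-plan and a $0$-plan differ by $\one_0-\one_w$. So $w$ and $0$ lie in the same component.

For each of these arcs write the equation $y_q=c_{pq}(y_p)$, with $c_{pq}$ replaced by the affine piece used in the round. By Lemma~\ref{lem:exchange}, the whole line $x+\R d$ satisfies these equations. By connectedness, $y_0$ determines $y$, so they have no other solutions.

The number that attains $t$ supplies one more linear equation: $\sum_{a\in A}y_a=m$ in (a), $y_p=\xi$ in (b), or the tightness of the new arc in (c). It holds at exactly one point of the line, namely $x-td$. So the new vector is the unique solution of a linear system whose coefficients are slopes, intercepts, breakpoints, $m$, or $0,\pm1$. By Cramer's rule its size is polynomial, however many rounds came before. The slacks and ratios of the next round then have polynomial size too.

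\end{document}
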